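\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Hankel determinants, $q$-logarithms and Heine series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
Let $p$ be an integer with $|p|>1$, and let $L_p$ be the $q$-logarithm of base $p$. We prove that $1$, $L_p(\alpha)$ and $L_p(\beta)$ are linearly independent over $\QQ$ for all nonzero rationals $\alpha,\beta$ at which $L_p$ is defined, unless $\alpha/\beta$ is a power of $p$. The same holds over imaginary quadratic fields and for Pisot bases. In these settings this answers a question of Bundschuh and Väänänen. The proof uses Hankel determinants of a linear form extending the one attached to the $q$-Bernoulli--Carlitz numbers. We also show that Heine's continued fraction is irrational at all nondegenerate rational parameters.
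\end{abstract}
\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Soit $p$ un entier, $|p|>1$. On démontre l'indépendance linéaire de $1$ et des valeurs du $q$-logarithme de base $p$ en deux points rationnels non nuls dont le quotient n'est pas une puissance de $p$, ainsi que l'irrationalité de la fraction continue de Heine aux paramètres rationnels non dégénérés. Les preuves reposent sur des déterminants de Hankel.
\end{abstract}

\section*{Introduction}

The arithmetic study of the $q$-logarithm
\begin{equation*}
  L_p(z)=\sum_{l\geq 1}\frac{z}{p^l-z},\qquad |p|>1,
\end{equation*}
goes back to Erd\H{o}s \cite{erdos}, who proved that $L_p(1)$ is irrational for every integer $p\geq2$. The irrationality of its values at all nonzero rational points follows from the work of Bézivin \cite{bez88}, and was obtained independently by Borwein \cite{borwein}.

Much less is known about two values at once. Bundschuh and Väänänen \cite{bv10} ask whether $1$, $L_p(1)$ and $L_p(c)$ are linearly independent over a number field containing $p$ and $c$. The positive answers that we know concern roots of unity of small order, with $p$ an integer of $\QQ$ or of an imaginary quadratic field: see \cite{tachiya,bv05,zud06} for $c=-1$, and \cite{bv10} for a cube root of unity. The confluent case of $1$, $L_p(1)$, $L_p'(1)$ is treated in \cite{zud06,pva}. Borwein and Zhou \cite{bz} consider one particular combination of values at positive rational points, namely their divided difference.

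These numbers are closely tied to orthogonal polynomials, as one can see for example in \cite{va}. Our starting point is the article of Chapoton and Zeng \cite{cz}. They realise the $q$-Bernoulli--Carlitz numbers, and a deformation of them, as moments of polynomials of $q$-Hahn and big $q$-Legendre type. They do so by evaluating a linear form on a basis of $q$-binomial polynomials, and they deduce complete factorisations of the Hankel determinants. In the $q$-Legendre case, the linear form is a sum over two geometric progressions.

Hankel determinants were brought into the arithmetic of $q$-series by Bézivin \cite{bez98}. The idea of extracting cyclotomic factors from them is due to Krattenthaler, Rochev, Väänänen and Zudilin \cite{krvz}, and Zudilin \cite{zud16} used such determinants for a single value of a generalised $q$-logarithm. We also borrow an idea from Fauzan's work on $\zeta(5)$ \cite{fauzan}: the linear form is applied to fractions having about as many poles as the determinant has rows.

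Our aim is to settle the problem of two $q$-logarithms. We give arbitrary weights to the two progressions of \cite{cz} and insert poles. The determinants then no longer factor completely, but enough of the factorisation survives. We obtain the linear independence of $1$, $L_p(\alpha)$, $L_p(\beta)$ whenever $\alpha/\beta\notin p^{\ZZ}$, and that of $1$, $L_p(\alpha)$, $L_p'(\alpha)$ (Corollary \ref{twologs}). The base $p$ can be a rational integer, an imaginary quadratic integer or a Pisot number.

The same approach applies to Heine's series ${}_2\phi_1$. The classical results \cite{stihl,bez88,katsurada} concern special series of this kind, and Zudilin \cite{zud16} points out the lack of general methods when $q$-Pochhammer symbols remain in the numerators. Some particular values are studied in \cite{ky}. We prove that two contiguous values of ${}_2\phi_1$ are linearly independent, with all four parameters free outside explicit degenerate cases. We prove the same for ${}_3\phi_2$ at the argument $de/(abc)$ (Corollaries \ref{heine} and \ref{threephitwo}).

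After a section of notation, we introduce the linear form and evaluate its moments. We then bound the determinants and find their factors, and deduce the results on $q$-logarithms. The last section, on Heine's series, depends only on the first one.

Our results do not cover three $q$-logarithms, nor bases such as $p=3/2$. In particular, the question of \cite{bv10} remains open for an arbitrary algebraic base.

\section{Notation}

We fix a number field $K\subset\CC$, with ring of integers $\OO$, and an element $p\in\OO$ with $|p|>1$. We assume that $|\sigma(p)|<1$ for every embedding $\sigma:K\to\CC$ other than the inclusion and its complex conjugate. This condition is empty if $K$ is $\QQ$ or an imaginary quadratic field, and it holds if $p$ is a Pisot number and $K=\QQ(p)$. We put $q=1/p$.

We write $(a;q)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$, and $(a,b,\dots;q)_k$ for a product of such symbols. Basic hypergeometric series are denoted as in \cite{gr}. The cyclotomic polynomial of order $r$ is $\Phi_r$, and $\varphi(r)$ is its degree. Implied constants may depend on the fixed data, but never on $n$ or on running indices.

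\begin{lemma}\label{cyclo}
  One has $\log|\Phi_r(p)|=\varphi(r)\log|p|+O(1)$. For $n\geq2$ and $|t|=1-1/n$, one has $\sum_{r<n}\bigl|\log|\Phi_r(t)|\bigr|=O(n\log^2n)$. Moreover
  \begin{align}
    \sum_{r<n}\varphi(r)\min(r,n-r)&=\frac{3n^3}{4\pi^2}+O(n^2\log n),\label{sum1}\\
    \sum_{r<n/2}\varphi(r)(n-2r)&=\frac{n^3}{4\pi^2}+O(n^2\log n).\label{sum2}
  \end{align}
\end{lemma}
\begin{proof}
  We have $\Phi_r(t)=\pm\prod_{s\mid r}(1-t^s)^{\mu(r/s)}$ and $\Phi_r(p)=\pm p^{\varphi(r)}\Phi_r(q)$. The first estimate follows because $\sum_s\bigl|\log|1-q^s|\bigr|$ converges. For the second, use $1/n\leq|1-t^s|\leq2$ and the fact that the integers $r<n$ have $O(n\log n)$ divisors in all. The two sums follow by partial summation from $\sum_{r\leq x}\varphi(r)=3x^2/\pi^2+O(x\log x)$, since $\int_0^1x\min(x,1-x)\,dx=1/8$ and $\int_0^{1/2}x(1-2x)\,dx=1/24$.
\end{proof}

We use Liouville's inequality in the following form.
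\begin{lemma}\label{liouville}
  Let $P_n\in K[t]$ be polynomials with $P_n(p)\neq0$. Assume that $\delta^{n^2}P_n\in\OO[t]$ for a fixed integer $\delta\geq1$, and that for every embedding $\sigma$ one has $|(\sigma P_n)(t)|\leq\exp(o(n^3))$ on the circle $|t|=1-1/n$. Then $|P_n(p)|\geq\exp(-o(n^3))$.
\end{lemma}
\begin{proof}
  The norm of the nonzero algebraic integer $\delta^{n^2}P_n(p)$ has modulus at least $1$. If $\sigma$ is neither the inclusion nor its conjugate, then $\sigma(p)$ lies inside the circle for large $n$. The maximum principle then gives $|\sigma(P_n(p))|\leq\exp(o(n^3))$.
\end{proof}

\section{Moments of $q$-Legendre type}

\subsection{The linear form}

We consider a fraction with coefficients in $K$,
\begin{equation}\label{defR}
  R(y)=\frac{u_1y+u_2y^2}{1+v_1y+v_2y^2}=\sum_{k\geq1}\rho_ky^k,
\end{equation}
whose denominator does not vanish at $q,q^2,\dots$ We are interested in the number
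\begin{equation}
  S=\sum_{l\geq1}R(q^l).
\end{equation}
We say that $R$ \emph{telescopes} if $R(y)=T(y)-T(qy)$ for some $T\in\CC(y)$.

Define a linear form $\Psi$ on polynomials without constant term by
\begin{equation}
  \Psi(y^k)=\gamma_k=\frac{\rho_k}{p^k-1}=\sum_{l\geq1}\rho_kq^{kl}\qquad(k\geq1).
\end{equation}
For $R=y/((1-y)(1-cy))$, the numbers $(p-1)\Psi(y^{k+1})$ are the big $q$-Legendre moments of \cite{cz}. For $c=1$, the change of variable $x=(py-1)/(q-1)$ turns them into the $q$-Bernoulli--Carlitz numbers $\beta_n=(p-1)\Psi(yx^n)$.

Put $\chi(y)=y^2+v_1y+v_2$. The sequence $(\rho_k)_{k\geq1}$ satisfies the linear recurrence with characteristic polynomial $\chi$. Hence there are a row $\mathbf a$, a column $\mathbf b$ and a $2\times2$ matrix $\Theta$ such that
\begin{equation}\label{theta}
  \rho_k=\mathbf a\,\Theta^{k-1}\mathbf b,\qquad\chi(\Theta)=0.
\end{equation}
Replacing $R(y)$ by $R(q^sy)$ changes $S$ by an element of $K$, does not affect telescoping, and replaces $\Theta$ by $q^s\Theta$. We may therefore assume that $\Theta$ has operator norm at most $1/2$. Then $\gamma_k=O(2^{-k})$, and $\Psi$ extends to power series with bounded coefficients and no constant term.

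\subsection{Moments with one pole}

For $i,j\geq0$, put
\begin{equation}
  M_{ij}=\Psi\Bigl(y^i\,\frac{q^jy}{1-q^jy}\Bigr)=\sum_{k\geq1}\gamma_{i+k}\,q^{jk}.
\end{equation}
By partial fractions, $\det_{0\leq i,j<n}M_{ij}$ is a nonzero multiple of the Hankel determinant of the moments $\Psi(y^{k+1}/(y;q)_n)$.

The series $g(y)=\sum_{k\geq1}\gamma_ky^k=\sum_{l\geq1}R(q^ly)$ converges for $|y|<2$ and satisfies
\begin{equation}\label{funct}
  g(1)=S,\qquad g(y)-g(qy)=R(qy).
\end{equation}

\begin{lemma}\label{eval}
  For $i,j\geq0$, one has
  \begin{equation}
    M_{ij}=p^{ij}\Bigl(S-\sum_{l=1}^jR(q^l)\Bigr)+\sum_{k=1}^i\frac{\rho_k\,p^{j(i-k)}}{1-p^k}.
  \end{equation}
\end{lemma}
\begin{proof}
  By definition, $M_{ij}=p^{ij}\bigl(g(q^j)-\sum_{k\leq i}\gamma_kq^{jk}\bigr)$. The value $g(q^j)$ is given by \eqref{funct}.
\end{proof}

The next lemma is a zero estimate, proved by the usual elimination argument.
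\begin{lemma}\label{rank}
  If $R$ does not telescope, the matrix $(M_{ij})$ with $0\leq i\leq n-1$ and $0\leq j\leq n+1$ has rank $n$.
\end{lemma}
\begin{proof}
  Suppose that $\sum_i\lambda_iM_{ij}=0$ for $0\leq j\leq n+1$, with the $\lambda_i$ not all zero. The polynomials
  \begin{equation*}
    P(y)=\sum_i\lambda_iy^{n-1-i},\qquad Q(y)=\sum_i\lambda_iy^{n-1-i}\sum_{k=1}^i\gamma_ky^k
  \end{equation*}
  have degree at most $n-1$, and $P\neq0$. The function
  \begin{equation*}
    E(y)=P(y)g(y)-Q(y)=y^{n-1}\sum_i\lambda_i\sum_{k\geq1}\gamma_{i+k}y^k
  \end{equation*}
  vanishes to order at least $n$ at $0$, and it vanishes at $1,q,\dots,q^{n+1}$. By \eqref{funct},
  \begin{equation*}
    P(qy)E(y)-P(y)E(qy)=P(y)P(qy)R(qy)-P(qy)Q(y)+P(y)Q(qy).
  \end{equation*}
  Multiplied by $1+v_1qy+v_2q^2y^2$, the right side becomes a polynomial of degree at most $2n$. The left side vanishes to order at least $n$ at $0$, and it vanishes at $1,q,\dots,q^n$. This makes $2n+1$ zeros, so both sides are identically zero. Thus $R(qy)=Q(y)/P(y)-Q(qy)/P(qy)$, and $R$ telescopes.
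\end{proof}

\section{Hankel determinants}

In this section, $J$ is any subset of $\{0,\dots,n+1\}$ with $n$ elements, and
\begin{equation}
  \Delta_n=\det\,(M_{ij})_{0\leq i<n,\ j\in J}.
\end{equation}
All estimates are uniform in $J$.

\subsection{Upper bound}

\begin{lemma}\label{small}
  One has $|\Delta_n|\leq|p|^{-n^3/3+O(n^2)}$.
\end{lemma}
\begin{proof}
  We pass to a basis of polynomials vanishing on the first terms of the two progressions. Let $\nu_i=\lfloor i/2\rfloor$ and
  \begin{equation*}
    \pi_i(y)=y^{i-2\nu_i}\prod_{l=1}^{\nu_i}q^{2l}\chi(p^ly).
  \end{equation*}
  This polynomial is monic of degree $i$. By \eqref{theta}, for $k\geq1$,
  \begin{equation*}
    c_{ik}:=\Psi(y^k\pi_i(y))=\sum_{m\geq1}q^{mk}\,\mathbf a\,\Theta^{k-1}\pi_i(q^m\Theta)\,\mathbf b.
  \end{equation*}
  The matrix $\pi_i(q^m\Theta)$ is zero for $m\leq\nu_i$. For $m>\nu_i$, its norm is at most $(1+|v_1|+|v_2|)^{\nu_i}|q|^{\nu_i(\nu_i+1)}$. So there is a constant $C$ such that, for $i<n$,
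  \begin{equation*}
    |c_{ik}|\leq C^n\,2^{-k}\,|q|^{\nu_i^2+\nu_ik}.
  \end{equation*}

  Row operations replace $M_{ij}$ by $\sum_kc_{ik}q^{jk}$. Expanding by rows gives
  \begin{equation*}
    \Delta_n=\sum_{k_0,\dots,k_{n-1}}\ \prod_ic_{i,k_i}\cdot\det\,(q^{jk_i})_{0\leq i<n,\ j\in J},
  \end{equation*}
  where only tuples of distinct positive integers contribute. For such a tuple, the rearrangement inequality gives $\sum_i\nu_ik_i\geq\sum_i\nu_i(n-i)$. It also shows that each of the $n!$ terms of the last determinant has modulus at most $|q|^{\sum_ii(n-i)}$. The sum of $\prod_i2^{-k_i}$ over all tuples is at most $1$. It remains to note that
  \begin{equation*}
    \sum_{i<n}\bigl(\nu_i^2+\nu_i(n-i)+i(n-i)\bigr)=\Bigl(\frac1{12}+\frac1{12}+\frac16\Bigr)n^3+O(n^2).
  \end{equation*}
\end{proof}

\subsection{Factorisation}

We now assume that $S\in K$, and we replace $p$ by an indeterminate $t$ in Lemma \ref{eval}, keeping $S$ and $R$ fixed. Put
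\begin{equation*}
  W_j=\prod_{l=1}^j\chi(t^l),\qquad
  E_j=W_j\Bigl(S-\sum_{l=1}^j\frac{u_1t^l+u_2}{\chi(t^l)}\Bigr),\qquad
  h_i(x)=\sum_{k=1}^i\frac{\rho_k\,x^{i-k}}{1-t^k}.
\end{equation*}
Both $W_j$ and $E_j$ belong to $K[t]$. The fractions
\begin{equation}
  N_{ij}(t)=W_j\,h_i(t^j)+E_j\,t^{ij}
\end{equation}
satisfy $N_{ij}(p)=W_j(p)M_{ij}$. Finally, let
\begin{equation}
  \kappa_n=\sum_{m=1}^{n-1}\Bigl\lfloor\frac{(m-1)^2}4\Bigr\rfloor=\frac{n^3}{12}+O(n^2).
\end{equation}

\begin{lemma}\label{factor}
  The fraction
  \begin{equation}\label{defP}
    P_n(t)=t^{-\kappa_n}\prod_{r<n}\Phi_r(t)^{\min(r,n-r)}\cdot\det\,(N_{ij}(t))_{0\leq i<n,\ j\in J}
  \end{equation}
  is a polynomial. There is an integer $\delta\geq1$, independent of $n$, with $\delta^{n^2}P_n\in\OO[t]$. For every embedding $\sigma$, one has $|(\sigma P_n)(t)|\leq\exp(O(n^2\log^2n))$ on the circle $|t|=1-1/n$.
\end{lemma}
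\begin{proof}
  By multilinearity in the columns and Laplace expansion, $\det(N_{ij})$ is a combination, with coefficients in $K[t]$, of products
  \begin{equation}\label{minors}
    \det\,(h_i(t^j))_{I'\times J'}\cdot\det\,(t^{ij})_{I''\times J''}.
  \end{equation}
  Here $I'\sqcup I''=\{0,\dots,n-1\}$ and $J'\sqcup J''=J$. The poles of such a product are roots of unity of order less than $n$.

  Consider first the point $t=0$, where the coefficients of $h_i$ are regular. A determinant of polynomials evaluated at points $x_j$ is divisible by the Vandermonde determinant of these points. So the order of \eqref{minors} at $0$ is at least the sum of $\min(j,j')$ over the pairs contained in $J'$ or in $J''$. This sum equals
  \begin{equation*}
    \sum_{s\geq1}\left(\binom{a_s}2+\binom{b_s}2\right),
  \end{equation*}
  where $a_s$ and $b_s$ count the elements of $J'$ and $J''$ that are at least $s$. We have $a_s+b_s\geq n-s$, and $\binom a2+\binom b2\geq\lfloor(m-1)^2/4\rfloor$ whenever $a+b\geq m\geq1$. The order is therefore at least $\kappa_n$.

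  Consider next a root of unity $\zeta$ of order $r<n$. The coefficients of $h_i$ have at most a simple pole at $\zeta$, and none if $i<r$. So the first minor in \eqref{minors} has a pole of order at most $n-r$. Moreover, if $j\equiv j'\pmod r$, then $t^j-t^{j'}$ vanishes at $\zeta$, and $h_i(t^j)-h_i(t^{j'})$ is regular there. After column subtractions, at most $r$ columns have a pole. The order of the pole is thus at most $r$ as well. This proves that $P_n\in K[t]$.

  Let $\delta_0$ be a common denominator of $u_1,u_2,v_1,v_2,S$. Then $\delta_0^k\rho_k\in\OO$, and $\delta_0^{2n+2}\prod_{k<n}(t^k-1)\cdot N_{ij}\in\OO[t]$. Hence the product of $\delta_0^{n(2n+2)}P_n$ with a monic polynomial of $\ZZ[t]$ lies in $\OO[t]$. Dividing by this monic polynomial, we get $\delta_0^{4n^2}P_n\in\OO[t]$.

  On the circle $|t|=1-1/n$, we have $|1-t^k|\geq1/n$, so $|\sigma N_{ij}|\leq\exp(O(n))$. We also have $|t|^{-\kappa_n}\leq\exp(O(n^2))$. The cyclotomic factors are bounded by Lemma \ref{cyclo}.
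\end{proof}

\section{Linear independence of $q$-logarithms}

\begin{theorem}\label{main}
  Let $R$ be a fraction as in \eqref{defR}. If $R$ does not telescope, then $\sum_{l\geq1}R(q^l)$ does not belong to $K$.
\end{theorem}
\begin{proof}
  Suppose that $S\in K$. For each $n$, Lemma \ref{rank} provides a set $J$ with $\Delta_n\neq0$. We have
  \begin{equation*}
    P_n(p)=p^{-\kappa_n}\prod_{r<n}\Phi_r(p)^{\min(r,n-r)}\cdot\prod_{j\in J}W_j(p)\cdot\Delta_n.
  \end{equation*}
  This number is not zero, because $\chi(p^l)\neq0$ for $l\geq1$. Since $|W_j(p)|\leq|p|^{j^2+O(j)}$, the product over $J$ has modulus at most $|p|^{n^3/3+O(n^2)}$. Lemmas \ref{cyclo} and \ref{small} now give
  \begin{equation*}
    \frac{\log|P_n(p)|}{\log|p|}\leq\Bigl(-\frac1{12}+\frac3{4\pi^2}+\frac13-\frac13\Bigr)n^3+O(n^2\log n).
  \end{equation*}
  The coefficient of $n^3$ is negative, because $\pi^2>9$. By Lemma \ref{factor}, this contradicts Lemma \ref{liouville}.
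\end{proof}

Telescoping is easy to rule out. Suppose that $T$ has poles in an orbit $y_0q^{\ZZ}$ with $y_0\neq0$, and let $y_0q^a$ and $y_0q^b$, with $a\leq b$, be the extreme ones. Then $T(y)-T(qy)$ has poles at both $y_0q^{a-1}$ and $y_0q^b$. So a fraction having exactly one pole in some orbit, of any multiplicity, does not telescope.

\begin{corollary}\label{twologs}
  Let $\alpha,\beta$ be nonzero elements of $K$ outside $\{p,p^2,p^3,\dots\}$.
  \begin{enumerate}
  \item If $\alpha/\beta\notin p^{\ZZ}$, then $1$, $L_p(\alpha)$, $L_p(\beta)$ are linearly independent over $K$.
  \item The numbers $1$, $L_p(\alpha)$, $L_p'(\alpha)$ are linearly independent over $K$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Let $(c_1,c_2)\in K^2$ be nonzero. Apply Theorem \ref{main} to the fractions
  \begin{equation*}
    \frac{c_1\alpha y}{1-\alpha y}+\frac{c_2\beta y}{1-\beta y}\qquad\text{and}\qquad
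    \frac{c_1\alpha y}{1-\alpha y}+\frac{c_2y}{(1-\alpha y)^2}.
  \end{equation*}
  Each has a pole that is alone in its orbit. The corresponding sums are $c_1L_p(\alpha)+c_2L_p(\beta)$ and $c_1L_p(\alpha)+c_2L_p'(\alpha)$.
\end{proof}

The condition on $\alpha/\beta$ is necessary, since $L_p(pz)=L_p(z)+z/(1-z)$. The case $\alpha=1$ is the question of \cite{bv10}.

The two poles of $R$ need not belong to $K$.
\begin{corollary}
  Let $Q\in K[t]$ have degree $2$ and no root in $\{0,p,p^2,\dots\}$. Assume that its roots are equal, or that their quotient is not in $p^{\ZZ}$. Then
  \begin{equation*}
    1,\qquad\sum_{l\geq1}\frac1{Q(p^l)},\qquad\sum_{l\geq1}\frac{p^l}{Q(p^l)}
  \end{equation*}
  are linearly independent over $K$.
\end{corollary}
\begin{proof}
  Take $R(y)=(c_1y^2+c_2y)/(y^2Q(1/y))$ with $(c_1,c_2)\neq(0,0)$. The denominator has degree $2$ and does not vanish at $0$, so it does not divide the numerator. Thus $R$ has a pole, and this pole is alone in its orbit.
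\end{proof}

For example, $1$, $\sum_{l\geq1}1/(2^l-3)$ and $\sum_{l\geq1}1/(2^l-5)$ are linearly independent over $\QQ$. With $p=(3+\sqrt5)/2$ and $Q=t^2+c\sqrt5\,t-1$, one gets a statement on Fibonacci numbers: $\sum_{l\geq1}1/(F_{2l}+c)\notin\QQ(\sqrt5)$ for every rational $c$ for which the series is defined.

\section{A general theorem for series of Heine type}

We now take five parameters $A_0,A_1,A_2,d,e$ in $K$, and put
\begin{align*}
  A(y)&=A_0+A_1y+A_2y^2-de\,y^3,\\
  \Pi(x)&=d-A_2x-A_1e\,x^2-A_0e^2x^3,\\
  \Pi^*(x)&=e-A_2x-A_1d\,x^2-A_0d^2x^3.
\end{align*}
We assume that $|A_0|<1$ and that
\begin{equation}\label{nondeg}
  (1-dq^k)(1-eq^k)\,A(q^k)\,\Pi(q^k)\,\Pi^*(q^k)\neq0\qquad\text{for all }k\geq0.
\end{equation}
Define the linear form
\begin{equation}
  \Omega(F)=\sum_{m\geq0}\omega_mF(q^m),\qquad\omega_m=\frac{A(1)A(q)\cdots A(q^{m-1})}{(q,d,e;q)_m},
\end{equation}
and the moments
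\begin{equation}
  \mu_{ij}=\Omega(f_{ij}),\qquad f_{ij}(y)=\frac{y^{i+j}}{(dy;q)_i\,(ey;q)_j}\qquad(i,j\geq0).
\end{equation}

\begin{theorem}\label{general}
  The numbers $\mu_{00}$ and $\mu_{10}$ are linearly independent over $K$.
\end{theorem}

The proof is given after three lemmas.

\subsection{Recurrences}

Put $\alpha_{ij}=1-A_0q^{i+j}$ and $\beta_{ij}=-1-q^{i+j}\bigl(A_1+A_0(dq^i+eq^j)\bigr)$.

\begin{lemma}\label{recur}
  The array $x_{ij}=\mu_{ij}$ satisfies
  \begin{align}
    \alpha_{ij}x_{ij}+\beta_{ij}x_{i+1,j}+q^i\,\Pi(q^j)\,x_{i+1,j+1}&=0,\label{r1}\\
    \alpha_{ij}x_{ij}+\beta_{ij}x_{i,j+1}+q^j\,\Pi^*(q^i)\,x_{i+1,j+1}&=0,\label{r2}\\
    x_{i+1,j}-x_{i,j+1}-(dq^i-eq^j)\,x_{i+1,j+1}&=0.\label{r3}
  \end{align}
\end{lemma}
\begin{proof}
  Relation \eqref{r3} already holds for the functions $f_{ij}$. Let
  \begin{equation*}
    \nabla F(y)=(1-y)F(y)-\frac{A(y)F(qy)}{(1-dy)(1-ey)}.
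  \end{equation*}
  With $D=dq^i$ and $E=eq^j$, comparison of coefficients gives
  \begin{multline*}
    (1-y)(1-Dy)(1-Ey)-q^{i+j}A(y)\\
    =\alpha_{ij}(1-Dy)(1-Ey)+\beta_{ij}\,y(1-Ey)+q^i\,\Pi(q^j)\,y^2.
  \end{multline*}
  Multiplying by $f_{ij}/((1-Dy)(1-Ey))$ shows that, for $x=f$, the left side of \eqref{r1} equals $\nabla f_{ij}$. By symmetry, so does the left side of \eqref{r2}. Finally $\Omega(\nabla f_{ij})=0$, because $\omega_m\nabla f_{ij}(q^m)=\tau_m-\tau_{m+1}$, where $\tau_m=\omega_m(1-q^m)f_{ij}(q^m)$ vanishes at $m=0$ and tends to $0$.
\end{proof}

For any solution of these relations, call the four terms $x_{ij}$, $x_{i+1,j}$, $x_{i,j+1}$, $x_{i+1,j+1}$ the \emph{square} at $(i,j)$. By \eqref{r1} and \eqref{r3}, this square is determined by $x_{ij}$ and $x_{i+1,j}$, at the cost of one division by $\Pi(q^j)$. By \eqref{r2} and \eqref{r3}, it is determined by $x_{ij}$ and $x_{i,j+1}$, at the cost of one division by $\Pi^*(q^i)$. Moving from square to square, we see that every $\mu_{ij}$ lies in $K\mu_{00}+K\mu_{10}$.

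We can also start from the square at $(1,1)$ and follow a fixed monotone path. Put
\begin{equation*}
  H_j=\prod_{k=1}^j\Pi(q^k),\qquad H_i^*=\prod_{k=1}^i\Pi^*(q^k).
\end{equation*}
Then every solution defined for $i,j\geq1$ satisfies
\begin{equation}\label{universal}
  H_i^*H_j\,x_{ij}=Z_{ij}(x_{11},x_{21}),
\end{equation}
where $Z_{ij}(X,Y)$ is a universal linear form with coefficients in $\ZZ[A_0,A_1,A_2,d,e,q^{\pm1}]$. Each step involves a bounded number of monomials, of degree at most $3$ in the five parameters and of degree $O(i+j)$ in $q^{\pm1}$. So $Z_{ij}$ is a sum of $\exp(O(i+j))$ signed monomials, of degree $O(i+j)$ in the parameters and $O((i+j)^2)$ in $q^{\pm1}$.

\subsection{Hankel determinants}

For $1\leq i\leq n$, the polynomial $y^i(dq^iy;q)_{n-i}$ has degree at most $n$ and lowest term $y^i$. The same holds with $e$ in place of $d$. Hence, for any linear form $\Lambda$,
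\begin{equation}\label{hankel}
  \det_{1\leq i,j\leq n}\Lambda(f_{ij})=\det_{1\leq i,j\leq n}\Lambda\Bigl(\frac{y^{i+j}}{(dy,ey;q)_n}\Bigr).
\end{equation}
Let $D_n$ be this determinant for $\Lambda=\Omega$.

\begin{lemma}\label{small2}
  If the five parameters are small enough in terms of $q$, then $0<|D_n|\leq|p|^{-n^3/3+O(n^2)}$ for all $n$.
\end{lemma}
\begin{proof}
  Put $w_m=\omega_mq^{2m}/(dq^m,eq^m;q)_n$, which is nonzero by \eqref{nondeg}. The Cauchy--Binet formula gives
  \begin{equation*}
    D_n=\sum_{0\leq m_1<\dots<m_n}\ \prod_aw_{m_a}\prod_{a<b}(q^{m_a}-q^{m_b})^2.
  \end{equation*}
  The quotient
  \begin{equation*}
    \frac{w_{m+1}}{w_m}=\frac{q^2A(q^m)}{(1-q^{m+1})(1-dq^{m+n})(1-eq^{m+n})}
  \end{equation*}
  is small with the parameters, uniformly in $m$ and $n$.

  For fixed $a$, the product $\prod_{b\neq a}|q^{m_a}-q^{m_b}|$ equals $|q|^{\sum_{b\neq a}\min(m_a,m_b)}$ times a factor lying between $\prod_{k\geq1}(1-|q|^k)^2$ and $\prod_{k\geq1}(1+|q|^k)^2$. So, for small parameters, raising one index by $1$ while keeping the indices distinct divides the modulus of a term by at least $8$.

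  Every tuple is reached from $(0,1,\dots,n-1)$ by a well-defined number $k$ of such moves. The tuples with a given $k$ correspond to distinct partitions of $k$, so there are at most $2^k$ of them. The other terms therefore add up to at most one third of the first term in modulus. The first term is nonzero, of modulus at most $|q|^{2\binom n3}\exp(O(n^2))$.
\end{proof}

In the next lemma, $q$, the five parameters, $X$ and $Y$ are indeterminates, and $t=1/q$.

\begin{lemma}\label{factor2}
  There are integers $\kappa_n'\geq0$, with $\kappa_n'=n^3/3+O(n^2)$, and polynomials $G_n\in\ZZ[t,A_0,A_1,A_2,d,e,X,Y]$ such that
  \begin{equation}\label{defG}
    t^{\kappa_n'}\det_{1\leq i,j\leq n}Z_{ij}(X,Y)=G_n\prod_{r<n/2}\Phi_r(t)^{n-2r}.
  \end{equation}
\end{lemma}
\begin{proof}
  \emph{Formal solutions.} Let $\mathbb F$ be an algebraic closure of $\QQ(A_0,A_1,A_2,d,e)$. The cubic $A$ has three distinct roots in $\mathbb F$, none equal to $0$, $1$, $1/d$ or $1/e$. For such a root $\eta$, put $y_u=\eta t^u$, and define $\varepsilon_0=1$ and
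  \begin{equation*}
    \varepsilon_{u+1}=\varepsilon_u\,\frac{(1-y_u)(1-dy_{u+1})(1-ey_{u+1})}{A(y_{u+1})}.
  \end{equation*}
  The $\varepsilon_u$ are units of $\mathbb F[[t]]$. The series $\Lambda_\eta(F)=\sum_{u\geq0}\varepsilon_uF(y_u)$ converges in $\mathbb F((t))$ for all the fractions $F$ used below, since they vanish at $y=0$.

  As $qy_{u+1}=y_u$ and $A(y_0)=0$, the sum $\Lambda_\eta(\nabla f_{ij})$ telescopes to $0$ for $i,j\geq1$. So $(\Lambda_\eta(f_{ij}))_{i,j\geq1}$ is a solution of \eqref{r1}--\eqref{r3}. The terms with $u\geq1$ contribute $O(t^2)$ to $\Lambda_\eta(f_{11})$ and $O(t^3)$ to $\Lambda_\eta(f_{21})$. Hence $\Lambda_\eta(f_{11})$ is a unit, and
  \begin{equation*}
    \frac{\Lambda_\eta(f_{21})}{\Lambda_\eta(f_{11})}=-\frac td-\frac{t^2}{d^2\eta}+O(t^3).
  \end{equation*}
  Two distinct roots $\eta,\eta'$ thus give independent initial values. So there is a combination $\Lambda=\lambda\Lambda_\eta+\lambda'\Lambda_{\eta'}$ with $\Lambda(f_{11})=X$ and $\Lambda(f_{21})=Y$. Here $\lambda,\lambda'$ are linear forms in $X,Y$ over $\mathbb F((t))$, independent of $n$. By \eqref{universal}, $\Lambda(f_{ij})=Z_{ij}/(H_i^*H_j)$. In particular, this last array satisfies \eqref{r1}--\eqref{r3} identically.

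  \emph{The order at $t=0$.} The factor $1-dq^ly_u$ has order $\min(0,u-l)$, and likewise with $e$. So the value of $y^k/(dy,ey;q)_n$ at $y_u$ has order $ku+(n-u)(n-u-1)$ if $u\leq n$, and order $ku$ if $u>n$. In both cases the order is at least $kn-(k+1)^2/4$.

  For any permutation $\tau$, we have $\sum_i(i+\tau(i)+1)^2\leq\sum_i(2i+1)^2$. By \eqref{hankel}, the order of $\det\Lambda(f_{ij})$ is therefore at least
  \begin{equation*}
    n^2(n+1)-\frac14\sum_{i=1}^n(2i+1)^2-O(n)=\frac{2n^3}3-O(n^2).
  \end{equation*}
  Each of $H_j$ and $H_j^*$ has order $-3j(j+1)/2$, so their product over $1\leq j\leq n$ has order $-n^3+O(n^2)$. Thus $\det Z_{ij}$ has order at least $-n^3/3-O(n^2)$. For a suitable $\kappa_n'$, the left side of \eqref{defG} is a polynomial.

  \emph{Cyclotomic factors.} Specialise $q$ to a root of unity $\zeta$ of order $r<n/2$. The $H_j$ and $H_i^*$ remain nonzero, so the array $x_{ij}=Z_{ij}/(H_i^*H_j)$ is still defined and satisfies \eqref{r1}--\eqref{r3}. Relations \eqref{r2} and \eqref{r3} express $(x_{i+1,j},x_{i+1,j+1})$ linearly in terms of $(x_{ij},x_{i,j+1})$, with coefficients that depend on $j$ only through $\zeta^j$. So column $j$ lies in the span of two vectors that depend only on $j$ modulo $r$.

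  The matrix $(Z_{ij})$ therefore has rank at most $2r$ at $q=\zeta$, and its determinant vanishes there to order at least $n-2r$. Since the $\Phi_r$ are monic, the quotient $G_n$ has integer coefficients.
\end{proof}

\subsection{Linear independence}

We can now prove Theorem \ref{general}.

\begin{proof}
  Suppose that $\mu_{00}$ and $\mu_{10}$ are linearly dependent over $K$. Then all the $\mu_{ij}$ lie in $K\xi$ for some complex $\xi\neq0$. Replacing $(A,d,e)$ by $(q^{2s}A,q^sd,q^se)$ preserves \eqref{nondeg} and replaces $\mu_{ij}$ by $(d,e;q)_s\,\mu_{i+s,j+s}$. We may therefore assume that Lemma \ref{small2} applies.

  Let $P_n\in K[t]$ be obtained from $G_n$ by giving the parameters their values and putting $X=\mu_{11}/\xi$, $Y=\mu_{21}/\xi$. By the estimates following \eqref{universal}, $G_n$ has degree $O(n^2)$ in these seven variables. Hence $\delta^{n^2}P_n\in\OO[t]$ for a fixed $\delta$. The same estimates give $|\sigma Z_{ij}|\leq\exp(O(n))$ on $|t|=1-1/n$ for $i,j\leq n$. By Lemma \ref{cyclo}, $|\sigma P_n|\leq\exp(O(n^2\log^2n))$ on this circle.

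  At $t=p$, formulas \eqref{universal} and \eqref{defG} give
  \begin{equation*}
    P_n(p)\prod_{r<n/2}\Phi_r(p)^{n-2r}=p^{\kappa_n'}\,\xi^{-n}D_n\prod_{j=1}^nH_jH_j^*.
  \end{equation*}
  The last product is nonzero and has modulus at most $\exp(O(n^2))$. By Lemma \ref{small2}, the right side is nonzero, of modulus at most $\exp(O(n^2))$. Lemma \ref{cyclo} now gives
  \begin{equation*}
    0<|P_n(p)|\leq|p|^{-n^3/(4\pi^2)+O(n^2\log n)},
  \end{equation*}
  which contradicts Lemma \ref{liouville}.
\end{proof}

In this proof the two contributions $n^3/3$ cancel exactly, and the contradiction comes from the cyclotomic factors alone.

\begin{corollary}\label{heine}
  Let $a,b,c,z\in K$ with $0<|z|<1$, and assume that for all $k\geq0$
  \begin{equation*}
    (1-aq^k)(1-bq^k)(1-cq^k)(a-cq^k)(b-cq^k)(c-abzq^k)\neq0.
  \end{equation*}
  Then ${}_2\phi_1(a,b;c;q,z)$ and ${}_2\phi_1(a,bq;cq;q,z)$ are linearly independent over $K$. In particular, neither vanishes, and their quotient, which is the value of Heine's continued fraction, does not belong to $K$.
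\end{corollary}
\begin{proof}
  Take $d=c$, $e=0$ and $A(y)=z(1-ay)(1-by)$. Then $\Pi(x)=c-abzx$ and $\Pi^*(x)=-zx(a-cx)(b-cx)$, so \eqref{nondeg} holds. The first series is $\mu_{00}$, and the second is
  \begin{equation*}
    \frac{1-c}{1-b}\,\Omega\Bigl(\frac{1-by}{1-cy}\Bigr)=\frac{1-c}{1-b}\bigl(\mu_{00}+(c-b)\mu_{10}\bigr),
  \end{equation*}
  with $c\neq b$ and $c\neq1$.
\end{proof}

\begin{corollary}\label{threephitwo}
  Let $a,b,c,d,e$ be nonzero elements of $K$ such that $z=de/(abc)$ satisfies $|z|<1$. Assume that none of
  \begin{equation*}
    a,\ b,\ c,\ d,\ e,\ d/a,\ d/b,\ d/c,\ e/a,\ e/b,\ e/c
  \end{equation*}
  belongs to $\{1,p,p^2,\dots\}$. Then ${}_3\phi_2(a,b,c;d,e;q,z)$ and ${}_3\phi_2(a,b,c;dq,e;q,qz)$ are linearly independent over $K$.
\end{corollary}
\begin{proof}
  Take $A(y)=z(1-ay)(1-by)(1-cy)$. Then $\Pi(x)=d(1-ex/a)(1-ex/b)(1-ex/c)$, and $\Pi^*$ is obtained by exchanging $d$ and $e$. The two series are $\mu_{00}$ and $(1-d)\mu_{10}$.
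\end{proof}

\end{document}
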